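\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Deforming kernels and singular measures]{Integro-differential equations with deforming kernels: doubling geometries and singular measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Harnack inequality for fully nonlinear integro-differential equations whose kernels follow the sections of a convex function, assuming only the engulfing property. The constant is affine invariant and independent of the order $\sigma\in(0,2)$, and the engulfing property is necessary for this. When $\sigma$ is close to $2$, we obtain a weak Harnack inequality and H\"older estimates for arbitrary nondegenerate jump measures, which may be purely singular. The restriction on the order cannot be removed: for every $\sigma\in(0,2)$, H\"older estimates fail for singular measures with a large ellipticity ratio. This answers a question of Fern\'andez-Real and Ros-Oton in the negative.

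\bigskip

\noindent\textbf{Keywords:} Integro-differential equations, Monge-Amp\`ere sections, singular kernels, Harnack inequality, H\"older regularity.

\bigskip

\noindent\textbf{MSC 2020:} 35R09, 35B65, 35J96, 47G20, 35D40.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

When two players with opposite interests control the jumps of a Markov process, the value of the game solves an Isaacs equation
\begin{equation}\label{isaacs}
\inf_i\sup_j L_{ij}u=f,
\end{equation}
in which each operator has the form
\begin{equation}\label{op}
Lu(x)=\int_{\R^n}\delta(u,x,h)\,K_x(dh),
\end{equation}
with $\delta(u,x,h):=u(x+h)+u(x-h)-2u(x)$. The measure $K_x$ gives the rate of the jumps that leave $x$. In an inhomogeneous medium, the preferred directions change with the point and with the scale. Caffarelli, Teymurazyan and Urbano \cite{CTU} proposed to describe this change by the sections of a convex function $\phi$,
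$$
S_r(x):=\{y: v_x(y)<r^2\},\qquad v_x(y):=\phi(y)-\phi(x)-\nabla\phi(x)\cdot(y-x).
$$
They assume that $\phi\in C^2$, that $0<g_-\le\det D^2\phi\le g^+$, and that $K_x$ has a density comparable to $(2-\sigma)v_x(x+h)^{-(n+\sigma)/2}$.\footnote{In \cite{CTU} one letter denotes both the increment and the arrival point of a jump. We evaluate $v_x$ at the arrival point, so that the singularity is at $h=0$.} Their main results are a Harnack inequality and a H\"older estimate that are uniform for $\sigma\in[\sigma_0,2)$ \cite[Theorems 6.1 and 6.2]{CTU}.

We relax the assumptions both on $\phi$ and on $K_x$. Of $\phi$ we ask only that it be a strictly convex function in $C^1(\R^n)$ with the engulfing property: for some $\gamma>1$,
\begin{equation}\label{eng}
y\in S_r(x)\quad\Longrightarrow\quad S_r(x)\subset S_{\gamma r}(y).
\end{equation}
This is equivalent to a doubling condition on the Monge-Amp\`ere measure $\mu(E):=|\nabla\phi(E)|$ (see \cite{FM02,GH00}). It holds in the setting of \cite{CTU}. It also holds for $\phi(x)=\sum_i\phi_i(x_i)$ when each $\phi_i''$ is a doubling measure on the line, so $\mu$ may be singular with respect to Lebesgue measure.

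Write $d(x,y):=v_x(y)^{1/2}$. Our first class of operators, $\cL_0$, is given by the measures $K_x$ with a density between $\lambda\cK(x,x+h)$ and $\Lambda\cK(x,x+h)$, where
\begin{equation}\label{ker}
\cK(x,y):=\frac{\sigma(2-\sigma)}{d(x,y)^{\sigma}\,|S_{d(x,y)}(x)|}.
\end{equation}
If $\det D^2\phi$ is pinched between positive constants, then $|S_r(x)|$ is comparable to $r^n$ and, apart from the factor $\sigma$, this is the class of \cite{CTU}. For operators in $\cL_0$ and solutions $u\ge0$ of \eqref{isaacs} in $S_{2r}(x_0)$, we prove (Theorem \ref{harnack})
$$
\sup_{S_r(x_0)}u\le C\Big(\inf_{S_r(x_0)}u+r^\sigma\|f\|_\infty\Big),\qquad C=C(n,\gamma,\lambda,\Lambda),
$$
for all $\sigma\in(0,2)$. Conversely, such an inequality implies \eqref{eng} (Theorem \ref{necessary}).

The second class, $\cL_*$, requires no density at all. It is given by the measures that satisfy, for all $r>0$,
\begin{align}
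K_x(\{h:x+h\notin S_r(x)\})&\le\Lambda(2-\sigma)r^{-\sigma},\label{K1}\\
K_x(\{h:x+h\in H\})&\ge\lambda(2-\sigma)r^{-\sigma},\label{K2}
\end{align}
where $H$ is any closed half-space that meets $S_r(x)$. For this class we prove a weak Harnack inequality with respect to $\mu$ and a H\"older estimate, provided $\sigma\ge\sigma_1$, for some $\sigma_1=\sigma_1(n,\gamma,\lambda,\Lambda)<2$ (Theorems \ref{weak} and \ref{holder}). The full Harnack inequality is known to fail for singular measures \cite{BC10}.

As far as we know, the results for $\cL_*$ are new even when $\phi(x)=|x|^2$. In that case they cover
$$
\sum_{i=1}^n\big(-\partial^2_{e_i(x)}\big)^{\sigma/2},\qquad |e_i|=1,\quad|\det(e_1,\dots,e_n)|\ge c>0,
$$
with no continuity or small oscillation of the fields $e_i$. Fern\'andez-Real and Ros-Oton \cite[Section 1]{FR23} asked for H\"older estimates for general uniformly elliptic measures, and proved them for coefficients of small oscillation. We show that without a restriction on the order the answer is negative. For every $n\ge1$ and $\sigma\in(0,2)$, there are ellipticity constants for which bounded solutions have no common modulus of continuity (Theorem \ref{counter}). Thus $\sigma_1$ must tend to $2$ as $\Lambda/\lambda\to\infty$.

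Estimates that survive the limit $\sigma\to2$ originate with Caffarelli and Silvestre \cite{CS09}; a fixed anisotropy is treated in \cite{CLU14}. Schwab and Silvestre \cite{SS16} allow a singular part in the kernel, but need a lower bound for the density on a fixed portion of each annulus. The recent counterexample of Jiang and Xu \cite{JX26} concerns a different statement, the Aleksandrov-Bakelman-Pucci (ABP) estimate with an integral norm of $f$. In the Monge-Amp\`ere geometry, the second order Harnack inequality is due to Caffarelli and Guti\'errez \cite{CG97} under an $A_\infty$ condition on $\mu$, and to Maldonado \cite{M14} under the doubling condition. Fractional powers of the linearized operator are studied in \cite{MS17}. Gradient estimates for deforming kernels, which need further hypotheses and which we do not pursue, are discussed in \cite{CTU,PSU}.

The proofs in \cite{CS09,CTU} use the density of $K_x$ to show that a supersolution is small on a set of positive Lebesgue measure near each contact point. This step is lost here. Contact sets are measured by $\mu$, and $K_x$ may be singular with respect to $\mu$, even in $\cL_0$. De Silva and Savin \cite{DS21} observed that, for $\sigma$ near $2$, the equation acts like a local one above a small scale, but they too need an estimate in measure at that scale. We start from their observation and dispense with that estimate. Limits of supersolutions as $\sigma\to2$ satisfy an ABP inequality for $\mu$. Adapting the sliding argument of Mooney \cite{Mo19}, we show that these limits can be touched from below $\mu$-almost everywhere. By compactness, an excess built from the infima of $u$ over sections then decays, on average, from one scale to the next. Summing over all scales recovers the values of $u$.

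Section \ref{s2} collects the geometry of sections and defines solutions. The limiting ABP estimate is proved in Section \ref{s3}, and Section \ref{s4} shows that it forces the contact sets to fill almost all of space. Section \ref{s5} contains the weak Harnack inequality, and Section \ref{s6} the Harnack inequality and the H\"older estimates. The two sharpness results are in Section \ref{s7}.

\section{Preparatory material}\label{s2}

Until Section \ref{s7}, $\phi\in C^1(\R^n)$ is strictly convex and satisfies \eqref{eng}. A constant is \emph{universal} if it depends only on $n,\gamma,\lambda,\Lambda$. Unless stated otherwise, $c$ and $C$ are positive and universal. We write $S_r:=S_r(0)$ and
$$
\beta:=\frac{2}{1+\gamma^2}\in(0,1).
$$
We use two standard facts about Monge-Amp\`ere measures (see \cite[Chapter 2]{F17}). They converge weakly when the convex functions converge locally uniformly, and $|\partial(G_1+G_2)(E)|\ge|\partial G_1(E)|+|\partial G_2(E)|$ for convex $G_1,G_2$ and Borel sets $E$.

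\subsection{Sections with the engulfing property}

The facts in this subsection are essentially known \cite{FM02,GH00}. We derive them directly from \eqref{eng}, which can be written as
\begin{equation}\label{eng2}
d(y,z)\le\gamma\max\{d(x,y),d(x,z)\}.
\end{equation}

\begin{lemma}\label{geo}
For all $x,y,z,h\in\R^n$, $r>0$ and $\theta\in(0,1]$,
\begin{itemize}
\item[(i)] $d(y,x)\le\gamma d(x,y)$ and $d(x,z)\le\gamma^2\max\{d(x,y),d(y,z)\}$;
\item[(ii)] $\theta^{2-\beta}(S_r(x)-x)\subset S_{\theta r}(x)-x\subset\theta^\beta(S_r(x)-x)$;
\item[(iii)] $d(x,x-h)\le Cd(x,x+h)$ and $0\le\delta(\phi,x,h)\le Cd(x,x+h)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), take $z=x$ in \eqref{eng2}, and then use \eqref{eng2} with $x$ and $y$ interchanged. Next let $y=x+th$ and $g(t)=v_x(y)$. Then $tg'(t)=v_x(y)+v_y(x)$, so by (i)
$$
\frac2{2-\beta}=1+\gamma^{-2}\le\frac{tg'(t)}{g(t)}\le1+\gamma^2=\frac2\beta .
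$$
Integration gives (ii). Finally, if $y=x+h$, then $x-h=y+2(x-y)$, so $d(y,x-h)\le2^{1/\beta}d(y,x)$. Now (iii) follows from (i) and the identity $\delta(\phi,x,h)=v_x(x+h)+v_x(x-h)$.
\end{proof}

By (ii) and (iii), $x_0-S_r(x_0)\subset C(S_r(x_0)-x_0)$. John's lemma therefore gives a linear map $A$ with
\begin{equation}\label{john}
AB_1\subset S_r(x_0)-x_0\subset AB_{C_*},
\end{equation}
where $C_*$ is universal. To \emph{normalize} $S_r(x_0)$ means to replace $\phi$ by $r^{-2}v_{x_0}(x_0+A\,\cdot)$. This preserves \eqref{eng}, divides $d$ by $r$, and changes $\mu$ by a constant factor. We call $\phi$ \emph{normalized} if $\phi(0)=0$, $\nabla\phi(0)=0$ and $B_1\subset S_1\subset B_{C_*}$.

\begin{lemma}\label{norm}
Let $\phi$ be normalized.
\begin{itemize}
\item[(i)] $B_{t^\beta}\subset S_t\subset B_{C_*t^{2-\beta}}$ for $t\ge1$. If $R\ge1$, $x\in B_R$ and $r\le R$, then
$$B_{c_Rr^{2-\beta}}(x)\subset S_r(x)\subset B_{C_Rr^\beta}(x).$$
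\item[(ii)] $\dist(S_s,\partial S_t)\ge c_{s,t}>0$ for $0<s<t$.
\item[(iii)] $c\le\mu(S_1)\le\mu(S_2)\le C$.
\end{itemize}
Moreover, every sequence of normalized functions has a subsequence that converges in $C^1_{\rm loc}$ to a normalized function.
\end{lemma}

\begin{proof}
The first part of (i) is Lemma \ref{geo}(ii). If $x\in B_R$ and $t=(R+1)^{1/\beta}$, then $B_1(x)\subset S_t\subset S_{\gamma t}(x)\subset S_{\gamma^2t}$, and Lemma \ref{geo}(ii) at $x$ gives the second part. Part (ii) holds because $S_s\subset(s/t)^\beta S_t$ and the convex set $S_t$ contains a ball about $0$. By (i), $\phi$ and hence $\nabla\phi$ are universally bounded on compact sets, so $\mu(S_2)\le C$. If $|p|<1/C_*$, then $\phi(y)-p\cdot y$ is positive on $\partial S_1$ and zero at $0$, so $p\in\nabla\phi(S_1)$. This proves (iii).

A sequence of normalized functions has a locally uniformly convergent subsequence. By (i),
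$$
c_R|x-y|^{2/\beta}\le v_x(y)\le C_R|x-y|^{2/(2-\beta)}
$$
for $x\in B_R$ and $|x-y|\le c_R$. These bounds pass to the limit, with a subgradient in place of the gradient. Hence the limit is strictly convex and differentiable. The gradients then converge locally uniformly, and \eqref{eng2} and the normalization pass to the limit.
\end{proof}

Normalizing an arbitrary section, we obtain
\begin{equation}\label{dbl}
\mu(S_{2r}(x))\le C\mu(S_r(x)),\qquad 2^{n\beta}\le\frac{|S_{2r}(x)|}{|S_r(x)|}\le4^n,
\end{equation}
and, with a universal $c_1\in(0,1)$,
\begin{equation}\label{inside}
d(z,x)\le\tfrac34s,\quad d(x,x+h)<c_1s\quad\Longrightarrow\quad x\pm h\in S_s(z).
\end{equation}
In the same way, Lemma \ref{norm}(ii)--(iii) shows that if $G$ is convex and $0\le G\le Mr^2$ in $S_r(x)$, then
\begin{equation}\label{image}
|\partial G(S_{r/2}(x))|\le CM^n\mu(S_r(x)).
\end{equation}

\subsection{Extremal operators}

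In integrals with respect to $h$ we abbreviate $d=d(x,x+h)$ and $\cK=\cK(x,x+h)$.

\begin{lemma}\label{moments}
For all $\sigma\in(0,2)$ and $r>0$,
\begin{equation}\label{mass}
c(2-\sigma)r^{-\sigma}\le\int_{\{d\ge r\}}\cK\,dh\le C(2-\sigma)r^{-\sigma}.
\end{equation}
The measures in $\cL_0$ satisfy \eqref{K1} with $C\Lambda$ in place of $\Lambda$. If $\sigma\ge1$, they satisfy \eqref{K2} with $c\lambda$ in place of $\lambda$. In both classes, for $0<\alpha<\sigma$,
\begin{align}
\int\min\{d,r\}^2\,K_x(dh)&\le Cr^{2-\sigma},\label{second}\\
\int\big((d/r)^\alpha-1\big)^+K_x(dh)&\le C(2-\sigma)\frac{\alpha}{\sigma-\alpha}\,r^{-\sigma}.\label{tail}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{dbl}, the integral of $\cK$ over $\{2^ir\le d<2^{i+1}r\}$ is comparable to $\sigma(2-\sigma)(2^ir)^{-\sigma}$. Since $\sigma/(1-2^{-\sigma})$ is bounded above and below, \eqref{mass} follows. To check \eqref{K2}, normalize $S_r(x)$. A half-space that meets $S_1$ contains a unit ball inside $B_{C_*+2}$, where $\cK(0,\cdot)\ge c\sigma(2-\sigma)$. The last two bounds follow from \eqref{K1} by the layer cake formula.
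\end{proof}

Let $M_0^-u(x)$ and $M_0^+u(x)$ be the infimum and supremum of $Lu(x)$ over $\cL_0$, and define $M_*^\pm$ from $\cL_*$ likewise. We write $M^\pm$ for either pair. Since $\phi$ need not be $C^2$, we build the test functions from $\phi$ itself.

\begin{definition}\label{visc}
Let $u$ be a bounded Borel function in $\R^n$, lower semicontinuous in an open set $\Omega$, and let $F\ge0$ be a constant. We write $M^-u\le F$ in $\Omega$ if the following holds. Suppose that $\varphi=\ell-a\phi$, with $\ell$ affine and $a\ge0$, satisfies $\varphi(x)=u(x)$ and $\varphi\le u$ in $B_\eta(x)\subset\Omega$. Then $M^-u_\eta(x)\le F$, where $u_\eta=\varphi$ in $B_\eta(x)$ and $u_\eta=u$ elsewhere. We write $M^+u\ge-F$ if $M^-(-u)\le F$.
\end{definition}

The integrals converge by Lemma \ref{geo}(iii) and \eqref{second}. In the setting of \cite{CTU} these test functions are $C^2$, so viscosity solutions of \eqref{isaacs} satisfy both inequalities with $F=\|f\|_\infty$. Both classes are invariant under normalization of $S_r(x_0)$, which replaces $F$ by $r^\sigma F$.

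We record two consequences of the definition. First, if $M_0^-u\le F$ and a test function touches $u$ from below at $x$, then letting $\eta\to0$ gives
\begin{equation}\label{pointwise}
\int(\lambda\delta^+-\Lambda\delta^-)\,\cK\,dh\le F,\qquad\delta=\delta(u,x,h).
\end{equation}
Second, if $M^-w\le F$ and $w\ge0$ in $\Omega$, then the identity $w^+=w+w^-$ gives
\begin{equation}\label{trunc}
M^-w^+\le F+\sup_{x\in\Omega}\,\sup_{K_x}\int\big(w^-(x+h)+w^-(x-h)\big)K_x(dh)\quad\text{in }\Omega.
\end{equation}

\section{The ABP estimate in the limit}\label{s3}

In this section we find what remains of the equation as $\sigma\to2$. We call $(\phi,u)$ an \emph{admissible pair} if $\phi$ is normalized and $u:\R^n\to(-\infty,+\infty]$ satisfies
\begin{equation}\label{adm}
u(y)\ge-\max\{1,d(0,y)\}^\beta\quad\text{for all }y,\qquad\inf_{\overline{S_1}}u\le0.
\end{equation}
For $a>0$ put $w_a:=\phi+u/a$. We say that $p$ is a \emph{slope} of $w_a$ at $x$ if $x$ minimizes $w_a(y)-p\cdot y$ over $\R^n$. The contact sets are
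$$
\Sigma_a(P):=\{x: w_a\text{ has a slope }p\in P\text{ at }x\},\qquad\Sigma_a:=\Sigma_a(\R^n).
$$
Let $P$ be compact and $p\in P$. By \eqref{adm} and Lemma \ref{norm}(i), the points where $w_a(y)-p\cdot y$ is within $1$ of its infimum lie in a closed ball. Its radius depends only on $a$, $\max_P|p|$ and universal constants, and is uniform for $a\ge1$. If $u$ is lower semicontinuous on this ball, then every $p\in P$ is a slope at some point, $\Sigma_a(P)$ is compact, and $u\le C(a,P)$ on $\Sigma_a(P)$.

We write $(\phi_j,u_j)\to(\phi,u)$ if $\phi_j\to\phi$ in $C^1_{\rm loc}$ and $u_j$ $\Gamma$-converges to $u$. The latter means that $u(x)\le\liminf u_j(x_j)$ whenever $x_j\to x$, and that $u_j(x_j)\to u(x)$ for some $x_j\to x$. Every sequence of functions on $\R^n$ has a $\Gamma$-convergent subsequence, and the limit is lower semicontinuous \cite[Chapters 6 and 8]{DM93}. Hence every sequence of admissible pairs has a subsequence converging to an admissible pair. Limits of minimizers are minimizers, so for compact $P$ and $\eta>0$,
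\begin{equation}\label{stable}
\Sigma^j_a(P)\subset\Sigma_a(P)+B_\eta\quad\text{for large }j.
\end{equation}
Here and below, an index $j$ marks the objects attached to $(\phi_j,u_j)$.

\begin{theorem}\label{abp}
There is a universal $C_0$ with the following property. Let $(\phi_j,u_j)$ be admissible pairs converging to $(\phi,u)$. Suppose that each $u_j$ is bounded and satisfies $M_*^-u_j\le1/j$ in the section $\{\phi_j<j^2\}$, with order $\sigma_j\to2$. Then
\begin{equation}\label{ABP}
|P|\le C_0\,\mu(\Sigma_a(P))\quad\text{for all }a>0\text{ and all compact }P\subset\R^n.
\end{equation}
\end{theorem}

\begin{proof}
Fix $a$, $P$ and $0<\rho<\min\{1,\lambda/(2\Lambda)\}$. Constants $C'$ may depend on $a$ and $P$. We take $j$ large, so that in particular $\sigma_j\ge1$ and $\rho^{2-\sigma_j}\ge1/2$, and we drop the index for now. Let $\Gamma$ be the convex envelope of $w_a$. Take $x\in\Sigma_a(P)$, with slope $p\in P$, and put
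$$
\ell(y):=w_a(x)+p\cdot(y-x),\qquad G:=\Gamma-\ell.
$$
Then $G$ is convex, $0\le G\le w_a-\ell$ and $G(x)=0$. We claim that, with $M$ universal,
\begin{equation}\label{goodscale}
G\le Mr^2\ \text{ in }S_r(x)\quad\text{for some }r=r(x)\in(0,\rho].
\end{equation}

The test function $a(\ell-\phi)$ touches $u$ from below at $x$. Let $B_\eta(x)\subset S_1(x)$. By Lemma \ref{geo} and \eqref{adm},
$$
\delta(u_\eta,x,h)\ge
\begin{cases}
aG(x+h)\mathbf 1_{\{|h|\ge\eta\}}-Cad^2&\text{if }d<1,\\
-C'd^\beta&\text{if }d\ge1.
\end{cases}
$$
Some measure $K$ satisfying \eqref{K1} and \eqref{K2} at $x$ has $\int\delta(u_\eta,x,h)K(dh)\le2/j$. By \eqref{K1}, \eqref{second} and \eqref{tail},
\begin{equation}\label{Gint}
\int_{\{d<1,\ |h|\ge\eta\}}G(x+h)\,K(dh)\le C+C'\Big(\frac1j+2-\sigma\Big)\le C_1 .
\end{equation}
Here $C_1$ is universal, once $j$ is large in terms of $a$ and $P$.

Suppose that \eqref{goodscale} fails. For each $r\le\rho$ the set $\{G>Mr^2\}$ then meets $S_r(x)$, and by convexity it contains a closed half-space that meets $S_r(x)$. It is disjoint from $B_\eta(x)$ when $r\ge r_\eta$, where $Mr_\eta^2:=\sup_{B_\eta(x)}G$. Hence, for $r_\eta<r\le\rho$,
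\begin{align*}
K\big(\{d<1,\ |h|\ge\eta,\ G(x+h)>Mr^2\}\big)&\ge(2-\sigma)(\lambda r^{-\sigma}-\Lambda)\\
&\ge\tfrac12\lambda(2-\sigma)r^{-\sigma}.
\end{align*}
Integrating against $2Mr\,dr$ and using \eqref{Gint}, we get $C_1\ge\lambda M(\rho^{2-\sigma}-r_\eta^{2-\sigma})$. As $\eta\to0$ we have $r_\eta\to0$, so $C_1\ge\lambda M/2$. Thus \eqref{goodscale} holds with $M=3C_1/\lambda$.

Cover $\Sigma_a(P)$ by finitely many of the sections $S_{r(x)/(2\gamma^2)}(x)$. Going through them in order of decreasing radius, select a maximal disjoint subfamily, with centers $x_i$. By \eqref{eng}, if $S_s(x)$ meets $S_t(y)$ and $s\le t$, then $S_s(x)\subset S_{\gamma^2t}(y)$. So the sections $S_{r(x_i)/2}(x_i)$ cover $\Sigma_a(P)$. Since $P\subset\partial\Gamma(\Sigma_a(P))$, it follows from \eqref{goodscale}, \eqref{image} and \eqref{dbl} that
$$
|P|\le C_0\sum_i\mu\big(S_{r(x_i)/(2\gamma^2)}(x_i)\big)\le C_0\,\mu\big(\Sigma_a(P)+B_{C'\rho^\beta}\big).
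$$
Now restore the index $j$. By \eqref{stable}, $|P|\le C_0\mu_j(\Sigma_a(P)+\overline B_{2C'\rho^\beta})$ for large $j$. Let $j\to\infty$, using the weak convergence of $\mu_j$, and then let $\rho\to0$.
\end{proof}

\begin{definition}
The class $\cS$ consists of the admissible pairs $(\phi,u)$ that satisfy \eqref{ABP} and have $u$ lower semicontinuous.
\end{definition}

By \eqref{stable} and weak convergence, \eqref{ABP} passes to limits. Therefore $\cS$ is sequentially compact.

\section{The size of the contact set}\label{s4}

This section uses no equation, only \eqref{ABP}. We rely on the identity $2w_{2a}=w_a+\phi$. The first lemma excludes corners.

\begin{lemma}\label{corner}
If $(\phi,u)\in\cS$ and $a>0$, then $w_a$ has at most one slope at each point.
\end{lemma}

\begin{proof}
Suppose that $q_0\ne q_1$ are slopes at $x$. Then so is every $q$ in the segment $[q_0,q_1]$. For small $t>0$, let $A$ normalize $S_t(x)$ as in \eqref{john}, and set
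$$
D_t:=\{\xi:|A^{\mathsf T}\xi|\le t^2/(2C_*)\},\qquad P:=\tfrac12\big([q_0,q_1]+\nabla\phi(x)+D_t\big).
$$
If $\xi\in D_t$, then $v_x(y)>\xi\cdot(y-x)$ on $\partial S_t(x)$, and by convexity for all $y\notin S_t(x)$. For such $y$, and $p=\frac12(q+\nabla\phi(x)+\xi)\in P$,
$$
2\big(w_{2a}(y)-w_{2a}(x)-p\cdot(y-x)\big)\ge v_x(y)-\xi\cdot(y-x)>0.
$$
Thus $\Sigma_{2a}(P)\subset S_t(x)$. By \eqref{ABP} and Lemma \ref{norm}(iii),
$$
\big|[q_0,q_1]+D_t\big|\le C\mu(S_t(x))\le Ct^{2n}|\det A|^{-1}\le C|D_t|.
$$
On the other hand, $S_t(x)\supset B_{c_xt^{2-\beta}}(x)$, so the diameter of $D_t$ is at most $C_xt^\beta$. As $t\to0$, the set $[q_0,q_1]+D_t$ contains arbitrarily many disjoint translates of $D_t$. This is a contradiction.
\end{proof}

The next lemma takes the place of a barrier.

\begin{lemma}\label{spread}
For each $R>0$ there is $M\ge1$, depending only on $R$ and universal constants, such that $\inf_{B_1(z)}u<M$ for all $(\phi,u)\in\cS$ and $|z|\le R$.
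\end{lemma}

\begin{proof}
Otherwise there are $(\phi_j,u_j)\in\cS$ and $z_j\to z$ with $u_j\ge j$ in $B_1(z_j)$. The pairs $(\phi_j,u_j/j)$ lie in $\cS$. A subsequence converges to some $(\phi,u)\in\cS$ with $u\ge0$ and $u(z)\ge1$. By \eqref{adm}, the closed set $Z:=\{u=0\}$ is not empty.

Since $u\ge0$, the pairs $(\phi,ju)$ also lie in $\cS$. They converge to $(\phi,\iota)$, where $\iota=0$ on $Z$ and $\iota=+\infty$ elsewhere, so $(\phi,\iota)\in\cS$. Let $x$ minimize $v_z$ over $Z$. Then $\nabla\phi(z)$ and $\nabla\phi(x)$ are both slopes of $\phi+\iota$ at $x$, and they differ because $x\ne z$. This contradicts Lemma \ref{corner}.
\end{proof}

In the following proof, the way of producing new contact points is Mooney's \cite[Section 3]{Mo19}.

\begin{theorem}\label{theta}
There is a universal $\eps\in(0,1]$ with the following property. For each $(\phi,u)\in\cS$ there is a Borel function $\Theta:S_2\to[1,\infty]$ with $\int_{S_2}\Theta^\eps\,d\mu\le C$ such that, whenever $\Theta(x)<\infty$, the value $u(x)$ is finite and
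\begin{equation}\label{below}
u(y)\ge u(x)-\Theta(x)\,d(x,y)^\beta\quad\text{for all }y\in\R^n.
\end{equation}
\end{theorem}

\begin{proof}
The sets $\Sigma_a$ are $\sigma$-compact and increase with $a$. Let $\Gamma_a$ be the supremum of the affine functions below $w_a$. Fix a universal $R$ with $S_2\subset B_R$, and let $M$ be given by Lemma \ref{spread} for $R+2$. For every unit vector $e$, the set $\{u<M\}$ meets $B_1((R+2)e)$. Hence the convex hull of $\{u<M\}\cap B_{R+3}$ contains $B_{R+1}$. It follows that, for $a\ge M$,
\begin{equation}\label{env}
|\Gamma_a|\le C\ \text{ in }B_{R+1},\qquad\partial\Gamma_a(S_2)\subset B_C .
\end{equation}

Let $a\ge M$ and let $Q\subset S_1\setminus\Sigma_a$ be compact. Put $\Psi:=\frac12(\Gamma_a+\phi)$ and $P:=\partial\Psi(Q)$. The set $P$ is compact and universally bounded, so $\Sigma_{2a}(P)\subset S_\kappa$ for a universal $\kappa\ge2$. By superadditivity, $|P|\ge2^{-n}\mu(Q)$.

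We claim that $\Sigma_{2a}(P)\cap\Sigma_a=\emptyset$. Suppose that at a point $y$ the function $w_{2a}$ has a slope $p\in\partial\Psi(x)$, with $x\in Q$, and $w_a$ has a slope $q$. Then $\frac12(q+\nabla\phi(y))$ belongs to $\partial\Psi(y)$ and is a slope of $w_{2a}$ at $y$. By Lemma \ref{corner} it equals $p$. Since $\Psi$ is strictly convex where finite, $x=y$. This contradicts $x\notin\Sigma_a$ and proves the claim.

Applying \eqref{ABP} and taking the supremum over $Q$, we obtain the case $t=1$ of
\begin{equation}\label{gain}
\mu(S_t\setminus\Sigma_a)\le C\mu\big(S_{\kappa t}\cap(\Sigma_{2a}\setminus\Sigma_a)\big),\qquad t\ge1,\ a\ge M.
\end{equation}
The general case follows by scaling: if $A$ normalizes $S_t$ and $t\ge1$, then $(t^{-2}\phi(A\,\cdot),t^{-2}u(A\,\cdot))\in\cS$, and its contact sets are $A^{-1}\Sigma_a$.

By \eqref{dbl}, there is a universal $\tau\in(0,1)$ such that
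$$
\Phi(a):=\sum_{i\ge1}\tau^i\mu(S_{\kappa^i}\setminus\Sigma_a)\le C.
$$
By \eqref{gain},
$$
\Phi(a)-\Phi(2a)\ge c\sum_{i\ge2}\tau^i\mu(S_{\kappa^{i-1}}\setminus\Sigma_a)=c\tau\,\Phi(a).
$$
Therefore $\mu(S_2\setminus\Sigma_{2^kM})\le C(1-c\tau)^k$ for all $k\ge0$.

Finally, let $x\in S_2\cap\Sigma_a$ with $a\ge M$, and let $q$ be the slope at $x$. By \eqref{env}, $|q|\le C$ and $u(x)\le Ca$. If $d(x,y)\le1$, then by Lemma \ref{norm}(i),
$$
u(y)-u(x)\ge a\big(q\cdot(y-x)-\phi(y)+\phi(x)\big)\ge-Ca|y-x|\ge-Ca\,d(x,y)^\beta.
$$
If $d(x,y)>1$, the same final bound follows from \eqref{adm}. So we may take $\Theta(x)=C2^kM$, where $k\ge0$ is the least integer with $x\in\Sigma_{2^kM}$, and $\Theta(x)=\infty$ if there is none. It remains to choose $\eps$ with $2^\eps(1-c\tau)<1$.
\end{proof}

\section{The weak Harnack inequality}\label{s5}

We now return to equations of order $\sigma<2$. For a bounded function $u$, set
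$$
m(x,r):=\inf_{S_r(x)}u,\qquad E(x,r):=\sup_{t\ge1}\,t^{-\beta}\big(m(x,r)-m(x,tr)\big).
$$
The function $m(\cdot,r)$ is upper semicontinuous and the supremum may be taken over rational $t$, so $E(\cdot,r)$ is Borel. The next lemma says that the excess $E$ decays on average. From now on, $\eps$ is the exponent of Theorem \ref{theta}.

\begin{lemma}\label{decay}
For each $\eta>0$ there are $\rho\in(0,2^{-1/\beta})$, $N\ge1$ and $\sigma_1\in[1,2)$, depending only on $\eta$ and universal constants, such that the following holds. If $\sigma\in[\sigma_1,2)$ and $M_*^-u\le F$ in $S_{Nr}(x)$, then
$$
\fint_{S_r(x)}E(y,\rho r)^\eps\,d\mu(y)\le\eta\,\big(E(x,r)+Nr^\sigma F\big)^\eps.
$$
\end{lemma}

\begin{proof}
Fix $\rho$, and suppose that the statement fails with $N=j$ and $\sigma_1=2-1/j$, for every $j$. In each counterexample we may assume $F>0$. Normalize $S_r(x)$, subtract $m(x,r)$ from $u$, and divide by $E(x,r)+jr^\sigma F$. By the definition of $E$, the resulting pairs $(\phi_j,u_j)$ are admissible. By Theorem \ref{abp}, a subsequence converges to some $(\phi,u)\in\cS$. The functions $e_j:=E_j(\cdot,\rho)^\eps\,\mathbf 1_{\{\phi_j<1\}}$ satisfy
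\begin{equation}\label{contra}
\int e_j\,d\mu_j\ge c\eta .
\end{equation}
Let $e^*(y)$ be the supremum of $\limsup e_j(y_j)$ over all sequences $y_j\to y$. It vanishes outside $\overline{S_1}$.

Let $y_j\to y\in\overline{S_1}$. Each $z\in S_\rho(y)$ is a limit of points $z_j$ with $u_j(z_j)\to u(z)$, and $d_j(y_j,z_j)<\rho$ for large $j$. Thus
\begin{equation}\label{mlim}
\limsup_j m_j(y_j,\rho)\le\inf_{S_\rho(y)}u<\infty,
\end{equation}
the infimum being finite by Theorem \ref{theta}. By \eqref{adm}, we also have
\begin{equation}\label{mlow}
m_j(y_j,t\rho)\ge-C\max\{1,t\rho\}^\beta.
\end{equation}
So $e^*$ is finite everywhere.

Suppose now that $\Theta(y)<\infty$. Choose $t_j\ge1$ and $z_j$ with $d_j(y_j,z_j)<t_j\rho$ and
$$
E_j(y_j,\rho)\le t_j^{-\beta}\big(m_j(y_j,\rho)-u_j(z_j)\big)+1/j .
$$
Along a subsequence with $t_j\to\infty$, the upper limit of the right side is at most $C\rho^\beta$, by \eqref{mlim} and \eqref{mlow}. Along a subsequence with $t_j\to t<\infty$ and $z_j\to z$, we have $d(y,z)\le t\rho$. By \eqref{mlim} and \eqref{below}, the upper limit is then at most $t^{-\beta}(u(y)-u(z))\le\Theta(y)\rho^\beta$. Hence $e^*\le C\rho^{\beta\eps}\Theta^\eps$ on $\overline{S_1}$.

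The upper semicontinuous envelopes $\bar e_i$ of $\sup_{j\ge i}e_j$ are supported in a fixed compact set and decrease to $e^*$. Since $e^*$ is finite, $\bar e_i$ is bounded for large $i$, by compactness. Weak convergence of $\mu_j$ and monotone convergence give
$$
\limsup_j\int e_j\,d\mu_j\le\lim_i\int\bar e_i\,d\mu=\int e^*\,d\mu\le C\rho^{\beta\eps}.
$$
The constant $C$ does not depend on $\rho$, so this contradicts \eqref{contra} if $\rho$ was chosen small enough.
\end{proof}

\begin{theorem}\label{weak}
There is a universal $\sigma_1\in[1,2)$ with the following property. Let $\sigma\in[\sigma_1,2)$, and let $u\ge0$ be bounded in $\R^n$, with $M_*^-u\le F$ in $S_{2r}(x_0)$. Then
$$
\Big(\fint_{S_{3r/2}(x_0)}u^\eps\,d\mu\Big)^{1/\eps}\le C\Big(\inf_{S_{3r/2}(x_0)}u+r^\sigma F\Big).
$$
\end{theorem}

\begin{proof}
We first show that, for a universal $N'$, the inequality $M_*^-u\le F$ in $S_{N's}(z)$ implies
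\begin{equation}\label{local}
\Big(\fint_{S_s(z)}u^\eps\,d\mu\Big)^{1/\eps}\le C\big(m(z,s)+s^\sigma F\big).
\end{equation}
Normalize $S_s(z)$ and assume $\inf_{S_1}u+F\le1$. Put $U_k:=S_1+B_{2^{-k}}$. Fix a universal $r_0\ge\gamma$ such that $S_1\subset S_{r_0}(x)$ for all $x\in U_0$. Since $u\ge0$,
$$
E(x,r_0)\le m(x,r_0)\le1\quad\text{for }x\in U_0 .
$$
Fix also a universal $c_2\in(0,1)$ such that $S_{c_2t}(y)\subset B_{t^\beta/2}(y)$ for $y\in U_0$ and $t\le1$. Let $\rho$, $N$ and $\sigma_1$ be given by Lemma \ref{decay}, for an $\eta$ to be chosen. Take $N'$ such that $S_{Nr_0}(x)\subset S_{N'}$ for all $x\in U_0$, and set
$$
r_k:=\rho^kr_0,\qquad I_k:=\int_{U_k}E(x,r_k)^\eps\,d\mu(x).
$$

If $y\in U_{k+1}$ and $x\in S_{c_2\rho^k}(y)$, then $x\in U_k$ and $y\in S_{r_k}(x)\subset S_{\gamma r_k}(y)$. Hence, by \eqref{dbl},
$$
\int_{U_k}\frac{\mathbf 1_{S_{r_k}(x)}(y)}{\mu(S_{r_k}(x))}\,d\mu(x)\ge\frac{\mu(S_{c_2\rho^k}(y))}{\mu(S_{\gamma r_k}(y))}\ge c_3,
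$$
where $c_3$ does not depend on $\rho$. Choose $\eta=c_3/2$. Fubini's theorem and Lemma \ref{decay} give
$$
I_{k+1}\le\frac1{c_3}\int_{U_k}\fint_{S_{r_k}(x)}E(y,r_{k+1})^\eps\,d\mu(y)\,d\mu(x)\le\frac12I_k+C\rho^{k\eps}.
$$
Since $I_0\le C$, it follows that $\sum_kI_k\le C$. Taking $t=1/\rho$ in the definition of $E$, and using lower semicontinuity, we have for $y\in S_1$
$$
u(y)=\lim_{k\to\infty}m(y,r_k)\le1+\rho^{-\beta}\sum_{k\ge1}E(y,r_k).
$$
Raising this to the power $\eps\le1$ and integrating proves \eqref{local}.

Now normalize $S_r(x_0)$. By Lemma \ref{norm}, there are universal $s\le1$ and $c$ such that $B_{2c}(z)\subset S_s(z)\subset S_{N's}(z)\subset S_2$ for all $z\in S_{3/2}$. Call the left side of \eqref{local} $J(z)$. If $z,z'\in S_{3/2}$ and $|z-z'|\le c$, then $S_s(z)$ and $S_s(z')$ both contain $B_c(z)$, whose $\mu$-measure is universally bounded below. So $m(z',s)\le CJ(z)$, and \eqref{local} gives $J(z')\le C(J(z)+F)$. Chaining along segments, we find $J\le C(\inf_{S_{3/2}}u+F)$ throughout $S_{3/2}$. A covering by a universal number of balls of radius $c$ finishes the proof.
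\end{proof}

\section{The Harnack inequality and H\"older regularity}\label{s6}

By Lemma \ref{moments}, Theorem \ref{weak} applies to $M_0^-$ when $\sigma\ge\sigma_2$, for a universal $\sigma_2<2$. For smaller orders, and to control tails, we use a weighted $L^1$ bound. The arguments in this section adapt those of \cite[Sections 11 and 12]{CS09} and \cite[Section 3.3]{FR24}. Put
$$
\omega(y):=\frac{\sigma(2-\sigma)}{D^\sigma|S_D|},\qquad D=D(y):=\max\{1,d(0,y)\}.
$$

\begin{lemma}\label{L1}
Let $\phi$ be normalized and $\sigma\in(0,2)$. If $u\ge0$ in $\R^n$, $\inf_{S_1}u<1$ and $M_0^-u\le1$ in $S_2$, then $\int u\,\omega\,dy\le C$. Moreover, for $x\in S_2$ and $0<s\le1$,
\begin{equation}\label{far}
\int_{\{d\ge s\}}\big(u(x+h)+u(x-h)\big)\cK\,dh\le Cs^{-2n-2}.
\end{equation}
\end{lemma}

\begin{proof}
Take $z\in S_1$ with $u(z)<1$, and a universal $c$ with $\overline{S_c(z)}\subset S_2$. The function $u+c^{-2}v_z$ is at least $1$ outside $S_c(z)$. So it attains its minimum over $\R^n$ at some $x\in S_c(z)$, and $u(x)<1$. At this point,
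$$
\delta^-\le C\min\{d,1\}^2,\qquad\delta^+\ge(u(x+h)-2)^+.
$$
By \eqref{pointwise} and \eqref{second}, $\int(u(y)-2)^+\cK(x,y)\,dy\le C$. Since $d(x,y)\le CD(y)$, we have $\omega\le C\cK(x,\cdot)$ by Lemma \ref{geo}(i) and \eqref{dbl}. Also $\int\omega\le C$, by \eqref{mass}. This proves the first bound.

For any $x\in S_2$, if $d\ge s$ then $D(x\pm h)\le Cd/s$ and $S_{D(x\pm h)}\subset S_{Cd/s}(x)$. By \eqref{dbl}, $\cK(x,x+h)\le Cs^{-2n-2}\omega(x\pm h)$, and \eqref{far} follows.
\end{proof}

\begin{theorem}\label{harnack}
Let $\phi\in C^1(\R^n)$ be strictly convex and satisfy \eqref{eng}, and let $\sigma\in(0,2)$. If $u\ge0$ is bounded in $\R^n$, and $M_0^-u\le F$ and $M_0^+u\ge-F$ in $S_{2r}(x_0)$, then
\begin{equation}\label{H}
\sup_{S_r(x_0)}u\le C\Big(\inf_{S_r(x_0)}u+r^\sigma F\Big).
\end{equation}
The constant $C$ depends only on $n$, $\gamma$, $\lambda$ and $\Lambda$.
\end{theorem}

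\begin{proof}
Normalize $S_r(x_0)$, and assume $\inf_{S_1}u<1$ and $F\le1$. Fix a universal $s_0\le1$ such that $\overline{S_{s_0}(z)}\subset S_{3/2}$ for all $z\in S_{5/4}$. We claim that there are universal $\eta\in(0,1]$, $q>0$ and $C_2$ such that, for $z\in S_{5/4}$ and $s\le s_0$,
\begin{equation}\label{growth}
u\le(1+\eta)u(z)\ \text{ in }S_s(z)\quad\Longrightarrow\quad u(z)\le C_2s^{-q}.
\end{equation}
Assume the hypothesis in \eqref{growth}, and let $U:=u(z)>0$.

Suppose first that $\sigma\ge\sigma_2$. The function $w:=(1+\eta)U-u$ is nonnegative in $S_s(z)$, and $w^-\le u$ everywhere. By \eqref{trunc}, \eqref{inside} and \eqref{far}, $M_0^-w^+\le Cs^{-2n-2}$ in $S_{s/2}(z)$. We apply Theorem \ref{weak} to $w^+$ in this section, and to $u$ in $S_2$. Since $\mu(S_{s/4}(z))\ge cs^C$ by \eqref{dbl},
$$
U^\eps\le\fint_{S_{s/4}(z)}(w^\eps+u^\eps)\,d\mu\le C\big(\eta U+s^{-2n-2}\big)^\eps+Cs^{-C}.
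$$
This gives \eqref{growth} if $\eta$ is small.

Suppose next that $\sigma<\sigma_2$. Let $x$ maximize $u-2Us^{-2}v_z$ over $\overline{S_s(z)}$. The maximum is at least $U$, and $u\le2U$ on this set. So $u(x)\ge U$ and $v_z(x)\le s^2/2$. Let $\tau\in(0,c_1]$. By \eqref{inside}, $\delta=\delta(u,x,h)\le CUs^{-2}d^2$ when $d<\tau s$. For all $h$,
$$
\Lambda\delta^+-\lambda\delta^-\le\Lambda\big(u(x+h)+u(x-h)\big)-2\lambda U.
$$
Apply \eqref{pointwise} to $-u$, and use \eqref{second}, \eqref{far} and \eqref{mass}. We obtain
$$
-1\le CU\tau^2(\tau s)^{-\sigma}+C(\tau s)^{-2n-2}-c(2-\sigma_2)U(\tau s)^{-\sigma}.
$$
Choose a universal $\tau$ with $C\tau^2\le c(2-\sigma_2)/2$. Since $(\tau s)^{-\sigma}\ge1$, \eqref{growth} follows again.

Now suppose that $z_0\in S_1$ and $U_0:=u(z_0)$ is large. Define $s_i$ by $2C_2s_i^{-q}=(1+\eta)^iU_0$ for $i\ge1$, after replacing $U_0$ by $U_0/(1+\eta)$. If $z_{i-1}\in S_{5/4}$ and $u(z_{i-1})\ge(1+\eta)^iU_0$, then \eqref{growth} gives $z_i\in S_{s_i}(z_{i-1})$ with $u(z_i)>(1+\eta)^{i+1}U_0$. By Lemma \ref{norm}(i),
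$$
\sum_i|z_i-z_{i-1}|\le C\sum_is_i^\beta\le CU_0^{-\beta/q}.
$$
If $U_0$ exceeds a universal constant, then all $s_i\le s_0$ and, by Lemma \ref{norm}(ii), the points never leave $S_{5/4}$. Then $u(z_i)\to\infty$, which is impossible.
\end{proof}

The H\"older estimate holds for both classes and is affine invariant.

\begin{theorem}\label{holder}
Assume either that $M^\pm=M_*^\pm$ and $\sigma\in[\sigma_1,2)$, or that $M^\pm=M_0^\pm$ and $\sigma\in[\sigma_0,2)$, where $\sigma_0>0$ is arbitrary. If $u$ is bounded in $\R^n$, and $M^-u\le F$ and $M^+u\ge-F$ in $S_{2r}(x_0)$, then
$$
|u(x)-u(y)|\le C\Big(\frac{d(x,y)}{r}\Big)^\alpha\Big(\sup_{\R^n}|u|+r^\sigma F\Big),\qquad x,y\in S_r(x_0).
$$
The constants $\alpha>0$ and $C$ are universal in the first case, and depend also on $\sigma_0$ in the second.
\end{theorem}

\begin{proof}
In the first case put $\sigma_0=1$. In this proof constants may depend on $\sigma_0$. Let $\nu$ be Lebesgue measure if $M^\pm=M_0^\pm$ and $\sigma<\sigma_2$, and let $\nu=\mu$ otherwise. By Theorem \ref{weak} or Lemma \ref{L1}, there is $c_0\in(0,1)$ such that
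\begin{equation}\label{lift}
\begin{gathered}
w\ge0\text{ in }\R^n,\quad M^-w\le c_0\text{ in }S_{1/2},\quad\nu\big(\{w\ge\tfrac12\}\cap S_{1/4}\big)\ge\tfrac12\nu(S_{1/4})\\
\Longrightarrow\quad w\ge c_0\text{ in }S_{1/4}.
\end{gathered}
\end{equation}
We may assume $|u|\le1/2$ and $r^\sigma F\le c_0/2$. Fix $x\in S_r(x_0)$ and put $r_k:=4^{-k}c_1r$, so that $S_{r_0}(x)\subset S_{2r}(x_0)$ by \eqref{inside}. It suffices to find nested intervals $[a_k,b_k]$ of length $4^{-k\alpha}$ that contain $u(S_{r_k}(x))$, for $k\in\Z$. For $k\le0$ take $a_k=-1/2$.

Given the intervals up to an index $k\ge0$, normalize $S_{r_k}(x)$. One of the functions $4^{k\alpha}(u-a_k)$ and $4^{k\alpha}(b_k-u)$ is at least $1/2$ on at least half of $S_{1/4}$, in $\nu$-measure. Call it $w$. Then $w\ge0$ in $S_1$, and $w\ge1-4^{i\alpha}$ in $S_{4^i}$ for $i\ge1$. By \eqref{inside} and Lemma \ref{geo},
$$
w^-(z\pm h)\le\big((Cd(z,z+h))^\alpha-1\big)^+\quad\text{for }z\in S_{1/2}.
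$$
So \eqref{trunc} and \eqref{tail} give $M^-w^+\le c_0/2+C\alpha/(\sigma_0-\alpha)$ in $S_{1/2}$. Choose $\alpha<\sigma_0$ so small that this is at most $c_0$ and $1-c_0\le4^{-\alpha}$. Then \eqref{lift}, applied to $w^+$, yields the next interval.
\end{proof}

By Lemma \ref{norm}(i), $u$ is in particular locally H\"older continuous in the Euclidean sense, with exponent $\alpha/(2-\beta)$.

\section{Sharpness of the assumptions}\label{s7}

\subsection{The engulfing property}

We first show that Theorem \ref{harnack} holds for no larger class of strictly convex $C^1$ functions.

\begin{theorem}\label{necessary}
Let $\phi\in C^1(\R^n)$ be strictly convex, and define $\cK$ by \eqref{ker}. Suppose that \eqref{H} holds with a single constant $C$, along a sequence of orders tending to $2$, for every section and every bounded continuous $u\ge0$ with $\int|\delta(u,x,h)|\cK\,dh\le F$ in $S_{2r}(x_0)$. Then $\phi$ satisfies \eqref{eng}, with $\gamma$ depending only on $C$.
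\end{theorem}

\begin{proof}
Put $D_r:=S_r(x_0)-x_0$. Convexity alone gives $D_{2r}\subset4D_r$, and hence the upper bound in \eqref{mass}. Let $\ell$ be affine and nonnegative in $S_{2r}(x_0)$. For $\eta>0$ and large $N$, the function $u=\min\{(\ell+\eta)^+,N\}$ is affine near $\overline{S_{2r}(x_0)}$. By strict convexity, there is $t>0$ such that $\delta(u,x,h)=0$ whenever $x\in S_{2r}(x_0)$ and $d<t$. So we can take $F=O(2-\sigma)$. Letting $\sigma\to2$ and then $\eta\to0$ gives $\sup_{S_r(x_0)}\ell\le C\inf_{S_r(x_0)}\ell$.

Let $H_r$ be the support function of $D_r$, and take $\ell(y)=H_{2r}(e)-e\cdot(y-x_0)$. Then
$$
H_{2r}(e)+H_r(-e)\le C\big(H_{2r}(e)-H_r(e)\big).
$$
Thus $D_r\subset(1-1/C)D_{2r}$ and $-D_r\subset4CD_r$, for every $r$. If $y,z\in S_r(x_0)$, it follows that $2y-z-x_0\in(2+4C)D_r\subset D_{2^kr}$, where $k$ depends only on $C$. By convexity of $v_{x_0}$,
\begin{align*}
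v_y(z)&=v_{x_0}(z)-v_{x_0}(y)+\nabla v_{x_0}(y)\cdot(y-z)\\
&\le v_{x_0}(z)+v_{x_0}(2y-z)<(1+4^k)r^2.\qedhere
\end{align*}
\end{proof}

\subsection{The restriction on the order}

From now on $\phi(x)=|x|^2$, so sections are balls. The question in \cite{FR23} concerns symmetric measures that satisfy, for all $r>0$,
\begin{equation}\label{FR}
K_x(B_{2r}\setminus B_r)\le\Lambda r^{-\sigma},\qquad\inf_{|e|=1}\int_{B_r}|e\cdot h|^2K_x(dh)\ge\lambda r^{2-\sigma}.
\end{equation}

\begin{theorem}\label{counter}
Let $n\ge1$ and $\sigma\in(0,2)$. There are constants $0<\lambda<\Lambda$, operators $L_N$ of the form \eqref{op} with symmetric measures satisfying \eqref{K1}, \eqref{K2} and \eqref{FR}, and functions $u_N\in C^\infty(\R^n)$, such that
$$
|u_N|\le2\ \text{ in }\R^n,\qquad L_Nu_N=0\ \text{ in }B_1,
$$
and $\osc_Bu_N\to1$ as $N\to\infty$ for every ball $B\subset B_1$.
\end{theorem}

The idea is that a jump by a multiple of $b^{-k}$ preserves all later digits of $x$ in base $b$. We build two operators that drive the digits into two disjoint sets, and use each one where most digits are already of its type. Lyapunov functions in the form of sums of Riesz products show that the type persists, although points of the two types are arbitrarily close.

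\begin{proof}
We begin with $n=1$, and identify functions on $\T=\R/\Z$ with periodic functions. Constants may depend on $\sigma$, but not on $N$. They depend on the base $b$ only when this is indicated.

\medskip\noindent\emph{Step 1: the two operators.}
Let $A_1=\{0,1,2,5\}$ and $A_2=\{3,4,6,7\}$. Each sumset $A_i+A_i$ contains all residues modulo $8$. Hence the open sets
$$
G_i:=\{\theta\in\T:\dist(8\theta,A_i+8\Z)<1/3\},\qquad i=1,2,
$$
have disjoint closures and satisfy $G_i+G_i=\T$. Writing $2\theta$ as a sum of two elements of $G_i$, we find for each $\theta$ some $h$ with $\theta\pm h\in G_i$. By openness and compactness, $h$ can always be taken from a fixed finite set $\mathcal H\subset\mathbb Q\cap[1,2]$.

Fix $\sigma<p_1<p_2<p<2$. Choose $g_1,g_2\in C^\infty(\T)$ with
$$
g_i\ge-p,\qquad g_i=-p\ \text{ on }G_i,\qquad g_1+g_2=2.
$$
A partition of unity gives smooth functions $c_{i,h}\ge0$ on $\T$, for $h\in\mathcal H$, such that $\xi_i:=\sum_hc_{i,h}\le1$, $\xi_i=1$ on $\{g_i\ge-p_1\}$, and
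\begin{equation}\label{support}
c_{i,h}(\theta)>0\quad\Longrightarrow\quad g_i(\theta)\ge-p_2\ \text{ and }\ \theta\pm h\in G_i.
\end{equation}
Let $b\ge26$ be a large integer with $b\mathcal H\subset\Z$, and define
\begin{align*}
\mathcal Du(x)&:=\sum_{k\in\Z}b^{k\sigma}\delta(u,x,b^{-k}),\\
J_iu(x)&:=\sum_{k=1}^Nb^{k\sigma}\sum_{h\in\mathcal H}c_{i,h}(b^kx)\,\delta(u,x,hb^{-k}).
\end{align*}

\medskip\noindent\emph{Step 2: Lyapunov functions.}
Fix $i$ and omit it. Put $W_0:=1$ and
$$
W_l(x):=\prod_{k=1}^lb^{\,g(b^kx)},\qquad U_l:=b^{l\sigma}W_l,\qquad V:=\sum_{l=1}^NW_l.
$$
We claim that, for $b$ large, there is a constant $C_b$ such that
\begin{equation}\label{lyap}
(\mathcal D+4C_bJ)V\le C_b.
\end{equation}
The first two derivatives of $\log W_l$ are bounded by $Cb^l\log b$ and $Cb^{2l}\log b$. So for $b$ large, $0\le l<k$ and $|t|\le2b^{-k}$,
\begin{equation}\label{coarse}
W_l(x+t)\le2W_l(x),\qquad|\delta(W_l,x,t)|\le C(\log b)^2b^{2(l-k)}W_l(x).
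\end{equation}

Consider first $\mathcal D$. The terms with $k\le0$ vanish by periodicity. If $1\le k\le l$, then $W_l/W_{k-1}$ has period $b^{-k}$, so $\delta(W_l,x,b^{-k})\le2W_l(x)$ by \eqref{coarse}. For $k>l$ we use the second bound in \eqref{coarse}. Summing the two geometric series gives
\begin{equation}\label{slow}
\mathcal DV\le C_b\sum_{l=1}^NU_l .
\end{equation}

Next suppose that $1\le k\le N$ and $c_h(b^kx)>0$, and let $t=hb^{-k}$. Let $l\ge k$, and consider the effect on $W_l$ of the shifts by $\pm t$. The factors of index greater than $k$ do not change, since $bh\in\Z$. By \eqref{support}, the factor of index $k$ is multiplied by at most $b^{p_2-p}$. Thus $W_l(x\pm t)\le2b^{p_2-p}W_l(x)\le W_l(x)/2$, and so $\delta(W_l,x,t)\le-W_l(x)$. For $l<k$ we have $W_l\le b^{p(k-l)}W_k$. Therefore, by \eqref{coarse},
$$
\delta(V,x,t)\le\Big(-1+C(\log b)^2\sum_{j\ge1}b^{-(2-p)j}\Big)W_k(x)\le-\frac12W_k(x)
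$$
for $b$ large. Consequently,
\begin{equation}\label{fast}
JV(x)\le-\frac12\sum_{k=1}^N\xi(b^kx)U_k(x).
\end{equation}

Finally, if $\xi(b^kx)<1$, then $U_k\le b^{\sigma-p_1}U_{k-1}\le U_{k-1}/2$ at $x$. In all cases, then, $U_k\le\xi(b^kx)U_k+U_{k-1}/2$. Since $U_0=1$, summation gives
$$
\sum_{k=1}^NU_k\le1+2\sum_{k=1}^N\xi(b^kx)U_k .
$$
Together with \eqref{slow} and \eqref{fast}, this proves \eqref{lyap}. We now fix $b$, and one constant $C_b$ for both values of $i$.

\medskip\noindent\emph{Step 3: a solution with bounded right-hand side.}
Since $g_1+g_2=2$, the terms with $l=N$ show that $V_1V_2\ge b^{2N}$. Hence the compact sets $Z_i:=\{V_i\le b^N/2\}\subset\T$ are disjoint. Take $\chi\in C^\infty(\T;[0,1])$ with $\chi=0$ on $Z_1$ and $\chi=1$ on $Z_2$, and put
$$
L:=\mathcal D+4C_b\big((1-\chi)J_1+\chi J_2\big).
$$
The operator $\mathcal D$ generates a convolution semigroup of probability measures, and $L-\mathcal D$ is bounded on every $C^m(\T)$. So the Duhamel series gives a smooth solution of
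$$
\partial_tw=Lw\ \text{ in }[0,1]\times\T,\qquad w(0,\cdot)=\chi.
$$
By the maximum principle, $0\le w\le1$. Moreover,
\begin{equation}\label{comp}
w\le2b^{-N}(V_1+C_bt),\qquad1-w\le2b^{-N}(V_2+C_bt).
\end{equation}
Indeed, the $i$-th inequality holds at $t=0$ and outside $Z_i$. On $Z_i$ we have $L=\mathcal D+4C_bJ_i$, so its right side is a supersolution there by \eqref{lyap}. The maximum principle gives \eqref{comp}. The smooth periodic function $u:=\int_0^1w(t,\cdot)\,dt$ satisfies $0\le u\le1$ and $|Lu|=|w(1,\cdot)-\chi|\le1$.

Each $G_i$ contains an interval of length $1/12$. So every interval of length $2b^{-k}$ contains a closed interval of length $b^{-k}/13\ge2b^{-k-1}$ on which $b^kx\in G_i$. By nesting, any interval $I$ contains points $x_1,x_2$ with $b^kx_i\in G_i$ for all large $k$. At $x_i$ the terms of $V_i$ eventually decay geometrically, so $V_i(x_i)$ is bounded independently of $N$. By \eqref{comp}, $u(x_1)\to0$ and $u(x_2)\to1$ as $N\to\infty$. Thus $\osc_Iu\to1$.

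\medskip\noindent\emph{Step 4: conclusion.}
Take $\psi\in C_c^\infty((3,11))$ with $|\psi|\le1$, $\psi=1$ on $[4,6]$ and $\psi=-1$ on $[8,10]$. Put $u_N:=u+\psi$ and
$$
L_N\varphi(x):=L\varphi(x)+(Lu(x))^-\,\delta(\varphi,x,5)+(Lu(x))^+\,\delta(\varphi,x,9).
$$
Let $|x|<1$. Each jump of $L$ has length at most $1$ or at least $b$, so $L\psi(x)=0$. By periodicity of $u$, $\delta(u_N,x,5)=1$ and $\delta(u_N,x,9)=-1$. Hence $L_Nu_N(x)=0$.

For $n>1$, regard $u_N$ as a function of the first coordinate, and add to $L_N$ a copy of $\mathcal D$ in each of the other coordinates. These copies annihilate $u_N$. Splitting each atom equally between $h$ and $-h$ makes the measures symmetric. The total rate of the jumps of length at least $r$ is at most $C_b'r^{-\sigma}$, uniformly in $x$ and $N$. This gives \eqref{K1} and the upper bound in \eqref{FR}.

For the lower bounds, note that every unit vector $e$ has a coordinate with $|e_j|\ge n^{-1/2}$. A half-space with normal $e$ that meets $B_r$ contains one of the two atoms of $\mathcal D$ on the $j$-th axis with $\sqrt n\,r\le b^{-k}<b\sqrt n\,r$. This gives \eqref{K2}. The atoms with $r/b\le b^{-k}<r$ give the lower bound in \eqref{FR}.
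\end{proof}

\end{document}
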